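\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Minimax rates for weighted Laplace operators]{A short proof of the
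minimax rates for the spectrum of weighted Laplace operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a density of regularity $s\geq2$ on a known closed manifold of
dimension $d$. Chaubet and Divol showed that the eigenvalues of
$\Delta+\alpha\nabla\log f\cdot\nabla$ can be estimated from $n$ samples at the
minimax rate $n^{-\frac{4s}{4s+d}}+n^{-\frac12}$, efficiently if $s>d/4$, and its
eigenspaces at the minimax rate $n^{-\frac{s+1}{2s+d}}$ if $d\geq3$. We give short
proofs of their upper and lower bounds in all dimensions, and of their general
theorem on functional estimation. For the eigenvalue upper bound, the only
analytic input is that the gradient of an eigenvalue is a holomorphic map from a
ball for the uniform norm to $L^2$. The matching lower bound comes from one
choice of trial functions, and holds on every manifold.
\end{abstract}

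\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spectral estimation from samples}
Spectral clustering and diffusion maps rely on the first eigenpairs of a graph
Laplacian built on a sample $X_1,\dots,X_n$. When the sample is i.i.d.\ with
density $f$ on a manifold, these approximate the eigenpairs of
\[
\Delta_fu=\Delta u+\alpha\nabla\log f\cdot\nabla u=f^{-\alpha}\dv(f^\alpha\nabla u).
\]
Chaubet and Divol \cite{CD} determined how accurately the latter can be estimated
by any method, the manifold being known. The purpose of this paper is to give a
simpler proof of their result. Theorems \ref{thm:vec-up}--\ref{thm:val-low} and
\ref{thm:functional} below contain Theorems 1.1, 1.3, 1.4, 1.5 and 2.7 of
\cite{CD}, respectively. No statement of that paper is used in the proofs.

\subsection{Notation and setting}
We fix $\alpha\neq0$ and a smooth closed connected Riemannian manifold $M$ of
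dimension $d$. Integrals are taken against the volume, $\|\cdot\|_p$ is the
$L^p$-norm, $C(M)$ carries the uniform norm, and $\cC^s$ is the H\"older--Zygmund
space. We put $\Lambda=(1-\Delta)^{1/2}$ and
$\|u\|_{W^{t,p}}=\|\Lambda^tu\|_p$. Let $(e_j)$ be a real orthonormal basis of
$L^2$ with $\Lambda e_j=\nu_je_j$. We smooth functions and measures with
\[
P_\eps=\chi(\eps\Lambda),\qquad0<\eps\leq1,
\]
where $\chi:\R\to[0,1]$ is smooth, supported in $[-1,1]$ and equal to $1$ near $0$.

For a positive continuous $f$, the operator $-\Delta_f$ is the one associated with
the form $\int f^\alpha\nabla u\cdot\nabla v$ and the scalar product
$\dotp{u,v}_f=\int f^\alpha uv$. Its eigenvalues, always counted with
multiplicity, are $0=\lambda_0(f)<\lambda_1(f)\leq\cdots$.

Let $s\geq2$ and $\delta,L>0$, and let $\Upsilon$ be a simple loop in the strip
$\{|\operatorname{Re}z|<L\}$. The model $\cP_s(\Upsilon,\delta,L)$ consists of the
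densities $f>\delta$ with $\|f\|_{\cC^s}<L$ such that $\Upsilon$ encloses at
least one eigenvalue of $-\Delta_f$ and stays at distance more than $\delta$ from
all of them. As in \cite{CD}, the $C^2$-norm replaces the $\cC^2$-norm when $s=2$.
We write $\mu(f)$ for the mean of the enclosed eigenvalues, $E_f$ for the sum of
their eigenspaces, and $\Pi_f$ for the $\dotp{\cdot,\cdot}_f$-orthogonal projector
onto $E_f$. Constants $c,C>0$ may depend on $M,\alpha,s,\delta,L$ and on the
exponents in use, but not on $n$, $f$ or $\Upsilon$.

\subsection{Minimax estimation of eigenfunctions}
The loss for eigenspaces is
\[
D_q(\Pi,\Pi')=\|(1-\Pi')\Pi\|_{L^2\to L^q}+\|(1-\Pi)\Pi'\|_{L^2\to L^q}.
\]
Put $r_n=n^{-1/2}$ if $d=1$, $r_n=(\log(2n)/n)^{1/2}$ if $d=2$, and
$r_n=n^{-\frac{s+1}{2s+d}}$ if $d\geq3$.

\begin{theorem}[Eigenspaces, upper bound]\label{thm:vec-up}
Let $2\leq q<\infty$. For every $n\geq1$ there is an estimator $\widehat\Pi$ such
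that $\E_fD_q(\widehat\Pi,\Pi_f)\leq Cr_n$ for all $f\in\cP_s(\Upsilon,\delta,L)$.
\end{theorem}

\begin{theorem}[Eigenspaces, lower bound]\label{thm:vec-low}
Let $\Upsilon$ be a fixed small circle around the first positive eigenvalue of
$-\Delta$. There is $c>0$ such that, for all large $L$, small $\delta$ and $n\geq1$,
\[
\inf_{\widehat\Pi}\sup_{f\in\cP_s(\Upsilon,\delta,L)}\E_fD_2(\widehat\Pi,\Pi_f)
\geq c\bigl(n^{-\frac{s+1}{2s+d}}+n^{-\frac12}\bigr),
\]
where $\widehat\Pi$ ranges over the estimators whose values are bounded operators
on $L^2$.
\end{theorem}

Both theorems are proved by testing the eigenvalue equation against one well-chosen
function.

\subsection{Minimax estimation of eigenvalues}
Let $\phi_1,\dots,\phi_N$ be a $\dotp{\cdot,\cdot}_f$-orthonormal basis of $E_f$.
We will see that the gradient of $\mu$ at $f$, which is its efficient influence
function, is
\[
\psi_f=\frac\alpha Nf^{\alpha-1}\sum_{i=1}^N\bigl(|\nabla\phi_i|^2+\phi_i\Delta_f\phi_i\bigr).
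\]

\begin{theorem}[Eigenvalues, upper bound]\label{thm:val-up}
For every $n\geq1$ there is an estimator $\widehat\mu$ such that, for all
$f\in\cP_s(\Upsilon,\delta,L)$,
\[
\bigl(\E_f|\widehat\mu-\mu(f)|^2\bigr)^{1/2}\leq C\bigl(n^{-\frac{4s}{4s+d}}+n^{-\frac12}\bigr).
\]
If $s>d/4$, it is asymptotically efficient:
\begin{equation}\label{eq:efficient}
\widehat\mu-\mu(f)=\frac1n\sum_{i=1}^n\psi_f(X_i)-\int\psi_ff+o_{\mathbf P}(n^{-1/2}).
\end{equation}
\end{theorem}

\begin{theorem}[Eigenvalues, lower bound]\label{thm:val-low}
In the setting of Theorem \ref{thm:vec-low},
\[
\inf_{\widehat\mu}\sup_{f\in\cP_s(\Upsilon,\delta,L)}\E_f|\widehat\mu-\mu(f)|
\geq c\bigl(n^{-\frac{4s}{4s+d}}+n^{-\frac12}\bigr).
\]
\end{theorem}

In \cite{CD} the last bound is stated for a flat torus, where the Hessian of $\mu$
is computed by Fourier series. Only a one-sided estimate on $\mu$ is needed, and
the min--max principle provides it on any $M$.

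\subsection{Functional estimation}
The main simplification concerns Theorem \ref{thm:val-up}. As in \cite{CD}, we
expand $\mu$ to order at most three around a pilot estimator and estimate the
multilinear terms. In \cite{CD}, the bias is controlled through mapping properties
of these terms on $\cC^s$, and the variance through a Hilbert--Schmidt bound on the
cubic term. Checking these conditions requires an induction on products of
resolvents and pointwise estimates on their kernels. We need only
\begin{equation}\label{eq:key}
|D^m\mu(f)[u_1,\dots,u_m]|\leq C\|u_1\|_2\|u_2\|_\infty\cdots\|u_m\|_\infty,
\end{equation}
which is Cauchy's inequality for the holomorphic map $f\mapsto\psi_f\in L^2$. No
derivative beyond the first is ever computed.

There are two reasons why \eqref{eq:key} suffices. First, by the little
Grothendieck inequality, it gives a variance bound that does not depend on the
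smallest of the bandwidths used in the $m$ arguments. Second, one argument can
therefore be left essentially unsmoothed, and this makes the bias quadratic in the
smoothing error of the others, through the identities
\begin{equation}\label{eq:algebra}
a^2-b(2a-b)=(a-b)^2,\qquad a^3-c^2(3a-2c)=(a-c)^2(a+2c).
\end{equation}

\subsection{Related work}
The rates, the plug-in approach through a $W^{-1,q}$ stability bound, and the idea
of debiasing eigenvalues are due to \cite{CD}; we know of no other proof of these
results. Graph Laplacian estimators are studied in \cite{GLV,Div26}, and in
\cite{LGLS}, which also gives a Cram\'er--Rao bound for eigenvalues. The rate $r_n$
is that of density estimation in Wasserstein distance \cite{NB,Div22}.

The rate $n^{-\frac{4s}{4s+d}}+n^{-\frac12}$ and the mixture argument for its
optimality go back to Bickel and Ritov \cite{BR} and Birg\'e and Massart \cite{BM}.
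Cubic terms were treated in \cite{KP,TLRV}, and higher order corrections in general
in \cite{Nem,RLTV}. Feeding independent subsamples to the arguments of a Taylor
expansion is the method of \cite{Nem,KL}; see \cite{CK} for a recent cross-fitted
variant. The first identity in \eqref{eq:algebra} is the mechanism of undersmoothed
doubly robust estimators \cite{NR,MM}.

Our analytic tools are classical. Lemma \ref{lem:groth} is due to Grothendieck, and
we reproduce its standard Gaussian proof; see \cite{Pis}. Proposition
\ref{prop:holo} combines Kato's analytic perturbation theory \cite{Kat} with Meyers'
perturbation argument in $W^{1,p}$ \cite{Mey}. Proposition \ref{prop:stab} is a
duality argument of Aubin--Nitsche type, Proposition \ref{prop:vec-sep} is in the
spirit of Davis and Kahan \cite{DK}, and the trial function in Proposition
\ref{prop:val-sep} imitates the corrector of homogenization theory \cite{BLP}.

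\subsection{Open questions}
For $d=2$, we leave the same gap of $\sqrt{\log n}$ between Theorems
\ref{thm:vec-up} and \ref{thm:vec-low} as \cite{CD}. Our pilot estimator is
projected onto the model, which shortens the proofs but is not meant for
computation. It would be interesting to debias graph Laplacians in a similar way,
without knowledge of $M$.

\subsection*{Organization}
Section \ref{sec:functional} treats general functionals. The spectral upper bounds
are proved in Section \ref{sec:spectral} and the lower bounds in Section
\ref{sec:lower}. Appendix \ref{app:facts} states the textbook facts that we use, and
Appendix \ref{app:density} constructs the pilot estimator.

\section{Estimation of tame functionals}\label{sec:functional}

In this section $s>0$ is arbitrary and $\cP$ is any nonempty set of densities with
$\|f\|_{\cC^s}\leq L$. We put $J=2$ if $s>d/4$ and $J=3$ otherwise.

\begin{definition}[Tame functional]
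A functional $T:\cP\to\R$ is tame with constant $K$ if, for every $g\in\cP$, there
are symmetric $m$-linear forms $G_m=G_{m,g}$ on $C(M)$, $1\leq m\leq J$, such that
\begin{gather}
\Bigl|T(f)-T(g)-\sum_{m=1}^JG_m[f-g,\dots,f-g]\Bigr|\leq K\|f-g\|_\infty^{J+1}
\quad\text{for all }f\in\cP,\tag{T1}\label{T1}\\
|G_m[u_1,\dots,u_m]|\leq K\|u_1\|_2\|u_2\|_\infty\cdots\|u_m\|_\infty.\tag{T2}\label{T2}
\end{gather}
For $m=3$ we also accept, in place of \eqref{T2}, that $G_3$ has norm at most $K$ on
$C(M)^3$ and on $\cC^s\times L^2\times L^2$, and that
\begin{equation}
\sum_{i,j,l}(\nu_i\nu_j)^{-s-d}\,G_3[e_i,e_j,e_l]^2\leq K^2.\tag{T3}\label{T3}
\end{equation}
We let $\psi_g\in L^2$ be the function such that $G_{1,g}[u]=\int\psi_gu$.
\end{definition}

\begin{theorem}\label{thm:functional}
Let $T$ be tame with constant $K$. For every $n\geq1$ there is an estimator
$\widehat T$ such that
\[
\sup_{f\in\cP}\bigl(\E_f|\widehat T-T(f)|^2\bigr)^{1/2}
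\leq C\bigl(n^{-\frac{4s}{4s+d}}+n^{-\frac12}\bigr),\qquad C=C(M,s,L,K).
\]
If $s>d/4$ and $g\mapsto\psi_g$ is continuous from $(\cP,\|\cdot\|_\infty)$ to $L^2$,
then $\widehat T$ is asymptotically efficient at every $f\in\cP$, in the sense of
\eqref{eq:efficient}.
\end{theorem}

\begin{remark}\label{rem:local}
If $T$ is bounded, it is enough to check \eqref{T1} when $\|f-g\|_\infty$ is below a
fixed threshold, because the left-hand side is bounded.
\end{remark}

\begin{remark}
The alternative involving \eqref{T3} is not used for eigenvalues. It is there so
that the theorem contains \cite[Theorem 2.7]{CD}. Indeed, an $s$-regular functional
in the sense of \cite{CD} is bounded, and by definition satisfies \eqref{T2} for
$m\leq2$, the alternative for $m=3$, and \eqref{T1} when $f-g$ is small in some
$\cC^{s'}$ with $s'<s$. On a ball of $\cC^s$, uniform closeness implies closeness in
$\cC^{s'}$ by interpolation. So Remark \ref{rem:local} applies, and the continuity
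assumption of \cite{CD} implies ours.
\end{remark}

\subsection{Variance of multilinear forms}

\begin{lemma}[Little Grothendieck inequality]\label{lem:groth}
Let $A$ be a bounded linear map from $C(M)$ to a Euclidean space. For any finite
family $(u_j)$ in $C(M)$,
\[
\sum_j|Au_j|^2\leq\frac\pi2\|A\|^2\Bigl\|\sum_ju_j^2\Bigr\|_\infty.
\]
\end{lemma}

\begin{proof}
Put $y_j=Au_j$ and $S=\sum|y_j|^2$. Write the signed measures $A^*y_j$ as
$p_j\,\dd\sigma$ for a common positive measure $\sigma$. Then
\[
S=\int\sum u_jp_j\,\dd\sigma\leq\Bigl\|\sum u_j^2\Bigr\|_\infty^{1/2}
\int\Bigl(\sum p_j^2\Bigr)^{1/2}\dd\sigma.
\]
If the $\gamma_j$ are independent standard Gaussian variables, the last integral
equals $\sqrt{\pi/2}\;\E\|A^*\sum\gamma_jy_j\|_{C(M)^*}$, which is at most
$\sqrt{\pi/2}\,\|A\|\sqrt S$.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $\PP_1,\dots,\PP_k$ be the empirical measures of independent samples of size $n$
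from $f\in\cP$, with $k\leq3$, and let $\xi_i=P_{\eps_i}(\PP_i-f)$. For any
$k$-linear form $G$,
\begin{equation}\label{eq:var1}
\E\,G[\xi_1,\dots,\xi_k]^2\leq Cn^{-k}\sum_{j_1,\dots,j_k}G[e_{j_1},\dots,e_{j_k}]^2,
\end{equation}
where $j_i$ is restricted by $\nu_{j_i}\leq1/\eps_i$. If
$|G[u_1,\dots,u_k]|\leq B\|u_1\|_2\prod_{i\geq2}\|u_i\|_\infty$, then
\begin{equation}\label{eq:var2}
\E\,G[\xi_1,\dots,\xi_k]^2\leq CB^2n^{-k}(\eps_2\cdots\eps_k)^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
If $\ell$ is a linear form, $\ell(\xi_i)$ is the centered empirical mean of the
function $\sum_j\chi(\eps_i\nu_j)\ell(e_j)e_j$. Hence
$\E\,\ell(\xi_i)^2\leq n^{-1}\|f\|_\infty\sum_{\nu_j\leq1/\eps_i}\ell(e_j)^2$. Applying
this to each argument in turn gives \eqref{eq:var1}. With the same restriction on
the indices, put
\[
S_r(u_{r+1},\dots,u_k)=\sum_{j_1,\dots,j_r}G[e_{j_1},\dots,e_{j_r},u_{r+1},\dots,u_k]^2.
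\]
Bessel's inequality gives $S_1\leq B^2\prod_{i\geq2}\|u_i\|_\infty^2$. As a function
of $u_{r+1}$, the sum $S_r$ is the squared norm of a linear map into a Euclidean
space. So Lemma \ref{lem:groth} and \eqref{eq:weyl} give
\[
S_{r+1}(u_{r+2},\dots,u_k)\leq C\eps_{r+1}^{-d}\sup_{\|u\|_\infty\leq1}S_r(u,u_{r+2},\dots,u_k).
\]
Thus $S_k\leq CB^2(\eps_2\cdots\eps_k)^{-d}$, and \eqref{eq:var2} follows from
\eqref{eq:var1}.
\end{proof}

\subsection{Debiasing}

\begin{proof}[Proof of Theorem \ref{thm:functional}]
The oscillation of $T$ is bounded by \eqref{T1}, so a constant estimator will do for
fewer than four observations. Otherwise we discard at most three observations,
which affects neither assertion, and change notation so that there are four
independent samples of size $n$. Let $\PP_0,\dots,\PP_3$ be their empirical measures.

Let $g\in\cP$ be the estimator of Lemma \ref{lem:pilot}(ii) computed from $\PP_0$.
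Put $G_m=G_{m,g}$, $h=f-g$ and $\rho=n^{-\frac1{4s+d}}$. For $i=1,2,3$, let
\[
a_i=P_{\rho^4}(\PP_i-g),\qquad b_i=P_{\rho^2}(\PP_i-g),\qquad
c_i=P_{\rho^{3/2}}(\PP_i-g),
\]
and define
\begin{equation}\label{eq:estimator}
\widehat T_1=T(g)+G_1[a_1]+G_2[b_2,\,2a_1-b_1]+G_3[c_3,\,c_2,\,3a_1-2c_1].
\end{equation}
Here and below, the terms with $G_3$ are omitted if $J=2$. We first argue
conditionally on $g$.

\medskip\noindent\textbf{Bias.}
Let $a,b,c$ be the means of $a_i,b_i,c_i$. By \eqref{eq:LP} they are bounded in
$\cC^s$, and
\[
\|a-h\|_\infty\leq C\rho^{4s},\qquad\|b-h\|_\infty\leq C\rho^{2s},\qquad
\|c-h\|_\infty\leq C\rho^{3s/2}.
\]
By independence, symmetry and \eqref{eq:algebra},
\[
\E[\widehat T_1\mid g]=T(g)+\sum_{m=1}^JG_m[a,\dots,a]-G_2[a-b,a-b]-G_3[a-c,a-c,a+2c].
\]
Replacing $a$ by $h$ in the sum costs $O(\rho^{4s})$. The next term is
$O(\rho^{4s})$. The last one is $O(\rho^{3s}(\|h\|_\infty+\rho^s))$, hence
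$O(\rho^{4s}+\|h\|_\infty^4)$. So \eqref{T1} gives
\[
|\E[\widehat T_1\mid g]-T(f)|\leq C(\rho^{4s}+\|h\|_\infty^{J+1}).
\]

\noindent\textbf{Variance.}
Write each of $a_i,b_i,c_i$ as its mean plus a fluctuation $P_\eps(\PP_i-f)$, and
expand \eqref{eq:estimator}. Apart from $G_1[a_1-a]$, every random term is a multiple
of $G_2$ or $G_3$ evaluated at $k\geq1$ independent fluctuations, the other
arguments being means. At most one of these fluctuations has bandwidth $\rho^4$. We
freeze the means and apply \eqref{eq:var2}, with $\eps_1$ the smallest bandwidth.
Since $n^{-1}=\rho^{4s+d}$, the second moments are bounded, up to constants, as
follows:
\[
\begin{array}{c|ccc}
 & k=1 & k=2 & k=3\\ \hline
G_2 & \ n^{-1}(\|h\|_\infty+\rho^{2s})^2\ & \ n^{-2}\rho^{-2d}=\rho^{8s}\ & \\
G_3 & n^{-1}\leq\rho^{8s} & n^{-2}\rho^{-3d/2}\leq\rho^{8s} & \ n^{-3}\rho^{-3d}=\rho^{12s}.
\end{array}
\]
The inequality $n^{-1}\leq\rho^{8s}$ holds because $G_3$ is present only if
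$s\leq d/4$. Under the alternative assumption on $G_3$, the entries for $k=1,2$ are
unchanged, as the means are bounded in $\cC^s$. For $k=3$, \eqref{eq:var1} and
\eqref{T3} then give $n^{-3}\rho^{-3(s+d)}=\rho^{9s}$.

\medskip\noindent\textbf{Conclusion.}
We have shown that $\widehat T_1-T(f)=G_1[a_1-a]+R$, where
$\E\,G_1[a_1-a]^2\leq C/n$ by \eqref{eq:var2}, and
\[
\E R^2\leq C\Bigl(\rho^{8s}+\E\|h\|_\infty^{2J+2}+n^{-1}\E(\|h\|_\infty+\rho^{2s})^2\Bigr).
\]
If $s\leq d/4$, Lemma \ref{lem:pilot}(ii) with $\kappa=\frac s{4s+d}$ gives
$\E R^2\leq C\rho^{8s}$. If $s>d/4$, we may take $\kappa>\frac16$, and then
$\E R^2=o(1/n)$ uniformly over $\cP$. This proves the risk bound for $\widehat T_1$.
It therefore holds for the average $\widehat T$ of the four estimators obtained from
$\widehat T_1$ by permuting the samples cyclically.

Finally, $G_1[a_1-a]=(\PP_1-f)(P_{\rho^4}\psi_g)$, and its mean squared distance to
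$(\PP_1-f)(\psi_f)$ is at most
\[
\frac Cn\bigl(\E\|\psi_g-\psi_f\|_2^2+\|P_{\rho^4}\psi_f-\psi_f\|_2^2\bigr).
\]
Under the continuity assumption this is $o(1/n)$, by bounded convergence. For
$s>d/4$ we get
$\widehat T-T(f)=\frac14\sum_{i=0}^3(\PP_i-f)(\psi_f)+o_{\mathbf P}(n^{-1/2})$, as
required.
\end{proof}

\section{Spectral estimation of weighted Laplace operators}\label{sec:spectral}

From now on $\cP=\cP_s(\Upsilon,\delta,L)$ with $s\geq2$. The model grows as $\delta$
decreases, so we may assume that $\delta\leq1$.

\subsection{Spectral and resolvent estimates}
For positive continuous $f$ and $g$, the min--max principle gives
\begin{equation}\label{eq:minmax}
\lambda_k(g)\leq e^{2|\alpha|\,\|\log(g/f)\|_\infty}\lambda_k(f),\qquad k\geq0.
\end{equation}
Comparing with a constant density, we see that $\dim E_f\leq C$ on $\cP$. Together
with the Schauder estimate \eqref{eq:schauder}, this yields
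\begin{equation}\label{eq:proj}
\|\Pi_fu\|_{C^2}\leq C\|u\|_1,\qquad f\in\cP.
\end{equation}

The loop $\Upsilon$ may be very long, so we use another contour for integration.
Let $\Gamma_f$ be the boundary of the union of the closed squares of side $\delta$
centered at the enclosed eigenvalues of $-\Delta_f$. These eigenvalues are at distance
more than $2\delta$ from the others. Hence $\Gamma_f$ encloses the same eigenvalues
as $\Upsilon$ and is at distance at least $\delta/2$ from the spectrum. It has length
at most $C$ and lies in $\{|z|\leq L+1\}$.

\begin{lemma}\label{lem:resolvent}
Let $f\in\cP$. Let $R=(\Delta_f+z)^{-1}$ with $z\in\Gamma_f$, or
$R=(\Delta_f+z)^{-1}(1-\Pi_f)$ with $z\geq0$ inside $\Upsilon$, the inverse being then
taken on the range of $1-\Pi_f$. Then $\|R\|_{L^p\to W^{2,p}}\leq C$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
The spectral theorem bounds $R$ on $L^2$. For $u\in L^2\cap L^p$, the elliptic
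estimate \eqref{eq:elliptic} and \eqref{eq:proj} give
$\|Ru\|_{W^{2,p}}\leq C(\|u\|_p+\|Ru\|_1)$. This settles the case $p\geq2$. As $R$ is
symmetric for the bilinear form $\dotp{\cdot,\cdot}_f$, it is then bounded on $L^p$
for $p<2$ by duality, and the same inequality concludes.
\end{proof}

\subsection{Upper bound for eigenspaces}

\begin{proposition}\label{prop:stab}
For $f,g\in\cP$ and $2\leq q<\infty$, we have
$D_q(\Pi_f,\Pi_g)\leq C\|f-g\|_{W^{-1,q}}$.
\end{proposition}

\begin{proof}
Let $\phi\in E_f$ be a normalized eigenfunction of $-\Delta_f$, with eigenvalue
$\lambda$. Let $q'$ be the conjugate exponent of $q$. For a smooth $u$ with
$\|u\|_{q'}\leq1$, put $v=(\Delta_g+\lambda)^{-1}(1-\Pi_g)u$, so that
$\|v\|_{W^{2,q'}}\leq C$ by Lemma \ref{lem:resolvent}. Since
$\int f^\alpha(\lambda\phi v-\nabla\phi\cdot\nabla v)=0$,
\[
\dotp{(1-\Pi_g)\phi,u}_g=\dotp{\phi,(\Delta_g+\lambda)v}_g
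=\int(g^\alpha-f^\alpha)(\lambda\phi v-\nabla\phi\cdot\nabla v).
\]
Now $g^\alpha-f^\alpha$ is the product of $g-f$ and
$\alpha\int_0^1(f+t(g-f))^{\alpha-1}\dd t$, which is bounded in $C^1$. Also, $\phi$ is
bounded in $C^2$. So the right-hand side is the integral of $g-f$ against a function
bounded in $W^{1,q'}$. Taking the supremum over $u$ gives
$\|(1-\Pi_g)\phi\|_q\leq C\|f-g\|_{W^{-1,q}}$. It remains to sum over an eigenbasis of
$E_f$, and to exchange $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec-up}]
Take $\widehat\Pi=\Pi_g$, where $g$ is the estimator of Lemma \ref{lem:pilot}(i).
\end{proof}

\subsection{Upper bound for eigenvalues}

\begin{proposition}\label{prop:holo}
There are constants $\eta,C>0$ such that the following holds for every $f\in\cP$. Let
$U$ be the ball of complex continuous functions $g$ with $\|g-f\|_\infty<\eta$. Then
$\mu$ extends from the real elements of $U$ to a holomorphic function on $U$, there is
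a holomorphic map $U\ni g\mapsto\psi_g\in L^2$, and both are bounded by $C$. For real
$g\in U$,
\begin{equation}\label{eq:holo}
D\mu(g)[u]=\int\psi_gu\qquad\text{and}\qquad
\|\Pi_g-\Pi_f\|_{W^{1,4}\to W^{1,4}}\leq C\|g-f\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\dim E_f$. By \eqref{eq:minmax}, if $\eta<\delta/2$ is small and $g\in U$ is
real, then $|\lambda_k(g)-\lambda_k(f)|<\delta/4$ whenever $\lambda_k(f)\leq L+2$, and
$\lambda_k(g)>L+1$ for the other $k$. Thus $\Upsilon$ and $\Gamma_f$ enclose the same
$N$ eigenvalues of $-\Delta_g$.

\medskip\noindent\textbf{The projector.}
For $g\in U$ and $z\in\Gamma_f$, consider
\[
H_g(z):W^{1,4}\to W^{-1,4},\qquad H_g(z)u=\dv(g^\alpha\nabla u)+zg^\alpha u.
\]
This operator is holomorphic in $g$, and $\|H_g(z)-H_f(z)\|\leq C\|g-f\|_\infty$. By
Lemma \ref{lem:resolvent}, the operator $(\Delta_f+z)^{-1}f^{-\alpha}$ is bounded
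$L^p\to W^{2,p}$ for $p=4$ and $p=4/3$. It is its own transpose, so it is also bounded
$W^{-2,4}\to L^4$. By interpolation it is bounded $W^{-1,4}\to W^{1,4}$, and by density
it is the inverse of $H_f(z)$. For small $\eta$, the Neumann series now shows that
\[
\Pi_g=\frac1{2\pi i}\int_{\Gamma_f}H_g(z)^{-1}g^\alpha\,\dd z
\]
is a bounded holomorphic family of operators on $W^{1,4}$, which satisfies the
inequality in \eqref{eq:holo} on all of $U$. For real $g$ the integrand is
$(\Delta_g+z)^{-1}$, so $\Pi_g$ is indeed the spectral projector.

\medskip\noindent\textbf{A holomorphic basis.}
Let $(\phi_i)$ be a real orthonormal basis of $E_f$. The symmetric matrix with entries
$\int g^\alpha(\Pi_g\phi_i)(\Pi_g\phi_j)$ is $I+O(\eta)$, so its inverse square root is
given by a power series. Applying the latter to the family $(\Pi_g\phi_i)$, we obtain
bounded holomorphic maps $g\mapsto v_i\in W^{1,4}$ with
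$\int g^\alpha v_iv_j=\delta_{ij}$. Put
$a_{ij}=\int g^\alpha\nabla v_i\cdot\nabla v_j$ and
\[
\mu(g)=\frac1N\sum_ia_{ii},\qquad
\psi_g=\frac\alpha Ng^{\alpha-1}\Bigl(\sum_i\nabla v_i\cdot\nabla v_i-\sum_{i,j}a_{ij}v_iv_j\Bigr).
\]
Both maps are bounded and holomorphic, since multiplication sends $L^4\times L^4$ to
$L^2$. For real $g$, the $v_i$ form a real orthonormal basis of $E_g$, and
$-\Delta_gv_i=\sum_ja_{ij}v_j$. In particular $\mu(g)$ has its original meaning.

\medskip\noindent\textbf{The gradient.}
Let $g$ be real and $w=g^\alpha$. Denote by a dot the derivative in a real direction
$u$, so that $\dot w=\alpha g^{\alpha-1}u$. The equation for $v_i$ and the derivative
of $\int wv_iv_j=\delta_{ij}$ give
\[
2\sum_i\int w\nabla v_i\cdot\nabla\dot v_i=2\sum_{i,j}a_{ij}\int wv_j\dot v_i
=-\sum_{i,j}a_{ij}\int\dot wv_iv_j.
\]
Adding $\sum_i\int\dot w|\nabla v_i|^2$ to both sides yields $N\dot\mu=N\int\psi_gu$.
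\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val-up}]
Let $f\in\cP$ and $m\leq3$. By \eqref{eq:holo}, for real $u_1,\dots,u_m$,
\[
D^m\mu(f)[u_1,\dots,u_m]=\int u_1\,(D^{m-1}\psi)_f[u_2,\dots,u_m].
\]
Cauchy's inequalities for $\psi$ give \eqref{eq:key}, which is \eqref{T2} for
$G_{m,f}=D^m\mu(f)/m!$. Cauchy's inequalities for $\mu$ give \eqref{T1} for pairs at
distance less than $\eta/2$, and this suffices by Remark \ref{rem:local}. So $\mu$ is
tame, with a constant independent of $\Upsilon$. Its gradient is continuous with
values in $L^2$, and Theorem \ref{thm:functional} applies.
\end{proof}

\section{Minimax lower bounds}\label{sec:lower}

\subsection{A family of perturbations}
One family of densities serves for both lower bounds. We normalize the volume to have
mass one. This multiplies all densities by a constant and only affects the values of
$\delta$ and $L$.

Let $\lambda$ be the first positive eigenvalue of $-\Delta$, and let
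$\phi_1,\dots,\phi_N$ be a real orthonormal basis of its eigenspace. The function
\[
\Psi=\sum_{i=1}^N\bigl(|\nabla\phi_i|^2-\lambda\phi_i^2\bigr)
\]
has integral zero. After relabeling the $\phi_i$, there is a nonempty open set on which
\begin{equation}\label{eq:sign}
\alpha(\alpha-1)\Psi\leq0\qquad\text{and}\qquad Z:=\nabla\phi_1\neq0.
\end{equation}
This is clear if $\alpha(\alpha-1)\Psi\equiv0$. Otherwise $\alpha(\alpha-1)\Psi$ is
negative on a nonempty open set. The $\nabla\phi_i$ cannot all vanish identically
there, for then so would $\phi_i=-\Delta\phi_i/\lambda$ and $\Psi$.

We write $Zu=\nabla\phi_1\cdot\nabla u$. Inside the set \eqref{eq:sign}, choose
coordinates in which $Z=\partial_1$, and write the volume as $\omega(x)\dd x$. Fix an
integer $k>s$ and a nonzero $\beta_0\in C_c^\infty((0,1)^d)$, and put
$\beta=\partial_1^k\beta_0$. For small $\eps$, place $m\asymp\eps^{-d}$ disjoint cubes
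$x_i+(0,\eps)^d$ in a fixed compact part of the chart, and define
\[
b_i(x)=\frac{\eps^s}{\omega(x)}\,\beta\Bigl(\frac{x-x_i}\eps\Bigr),\qquad
h_\tau=\sum_{i=1}^m\tau_ib_i,\qquad f_\tau=1+h_\tau,\qquad\tau\in[-1,1]^m.
\]
Then $\int b_i=0$. For each integer $j\geq0$ and each smooth $u$,
\begin{equation}\label{eq:bumps}
\|h_\tau\|_{C^j}\leq C_j\eps^{s-j},\qquad\|Zb_i\|_2^2\geq c\eps^{2s-2+d},\qquad
\Bigl|\int h_\tau u\Bigr|\leq C_u\eps^{s+k}.
\end{equation}
The first two bounds follow by scaling, and the third by $k$ integrations by parts.
By the first bound and interpolation, $f_\tau$ is bounded in $\cC^s$ and in $C^2$. By
\eqref{eq:minmax}, we can therefore fix $\delta$ and $L$ so that, for small $\eps$,
every $f_\tau$ lies in $\cP$ and $\Upsilon$ encloses exactly
$\lambda_1(f_\tau),\dots,\lambda_N(f_\tau)$. A lower bound for this model holds for all
smaller $\delta$ and larger $L$.

\subsection{Minimax lower bound for eigenfunction estimation}
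For $f,g\in\cP$, put
\[
\theta(f,g)=\sup\{\dist_{L^2}(\phi,E_g):\phi\in E_f,\ \|\phi\|_2\leq1\}.
\]
Orthogonal projections are contractions, so $\theta$ satisfies the triangle
inequality. If $A$ is any bounded operator and $\phi\in E_f$, then
$\phi-\Pi_gA\phi=(1-A)\Pi_f\phi+(1-\Pi_g)A\phi$. Hence
\begin{equation}\label{eq:theta}
\theta(f,g)\leq D_2(A,\Pi_f)+D_2(A,\Pi_g).
\end{equation}

\begin{proposition}\label{prop:vec-sep}
If $\eps$ is small and $\tau,\tau'\in\{\pm1\}^m$ differ in at least $m/8$ coordinates,
then $\theta(f_\tau,f_{\tau'})\geq c\eps^{s+1}$.
\end{proposition}

\begin{proof}
Put $f=f_\tau$, $g=f_{\tau'}$ and
\[
\phi=\Pi_f\phi_1,\qquad v=Z(g-f),\qquad\widetilde v=(1-\Pi_g)v.
\]
We estimate both sides of the identity
\begin{equation}\label{eq:test}
\dotp{(\Delta_g-\Delta_f)\phi,\widetilde v}_g
=\dotp{\phi,\Delta_g\widetilde v}_g-\dotp{\Delta_f\phi,\widetilde v}_g.
\end{equation}
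By \eqref{eq:bumps}, $\|v\|_2\asymp\eps^{s-1}$ and $\|v\|_{C^2}\leq C\eps^{s-3}$. For a
normalized $u\in E_g$ we have
$\dotp{v,u}_g=-\int(g-f)\dv(g^\alpha uZ)=O(\eps^s)$, so that
$\|\widetilde v-v\|_{C^2}\leq C\eps^s$ by \eqref{eq:proj}. Next, \eqref{eq:holo} applied
around the density $1$ gives $\|\phi-\phi_1\|_{W^{1,4}}\leq C\eps^s$. Therefore, in $L^2$,
\[
(\Delta_g-\Delta_f)\phi=\alpha\nabla\log(g/f)\cdot\nabla\phi=\alpha v+O(\eps^{2s-1}).
\]
So the left-hand side of \eqref{eq:test} is at least $c\eps^{2s-2}$ in absolute value.

On the right, $\phi$ and $\Delta_f\phi$ are bounded elements of $E_f$, while
$\widetilde v$ and $\Delta_g\widetilde v$ are $\dotp{\cdot,\cdot}_g$-orthogonal to $E_g$
and of size $O(\eps^{s-3})$. So the right-hand side is $O(\theta(f,g)\eps^{s-3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec-low}]
Take $\eps=c_0n^{-\frac1{2s+d}}$ with $c_0$ small, so that $m$ is large. Select at
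least $2^{m/8}$ sign vectors, any two of which differ in at least $m/8$ coordinates.
The Kullback--Leibler divergences between the corresponding laws $f_\tau^{\otimes n}$
are at most $Cn\eps^{2s}\leq Cc_0^{2s+d}m$. By Fano's inequality, every guess of $\tau$
fails with probability at least $1/2$ under one of these laws. By \eqref{eq:theta} and
Proposition \ref{prop:vec-sep}, the inequality
$D_2(\widehat\Pi,\Pi_{f_\tau})<c\eps^{s+1}/2$ holds for at most one selected $\tau$. So
the maximal risk is at least $c\eps^{s+1}/4$.

For the term $n^{-1/2}$, fix $\eps,\tau,\tau'$ as in Proposition \ref{prop:vec-sep},
independently of $n$. Cut the segment $[f_\tau,f_{\tau'}]\subset\cP$ into
$\ell=\lceil C_0\sqrt n\rceil$ equal pieces. By the triangle inequality, the endpoints
$f,g$ of one piece satisfy $\theta(f,g)\geq c/\ell$. Moreover
$\chi^2(g^{\otimes n},f^{\otimes n})\leq(1+C/\ell^2)^n-1\leq1$ if $C_0$ is large. We
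conclude by \eqref{eq:theta} and Le Cam's inequality \eqref{eq:lecam}.
\end{proof}

\subsection{Minimax lower bound for eigenvalue estimation}

\begin{proposition}\label{prop:val-sep}
If $\eps$ is small, then $\mu(f_\tau)\leq\lambda-c\eps^{2s}$ for all $\tau\in\{\pm1\}^m$.
\end{proposition}

\begin{proof}
Put $h=h_\tau$, $w=(1+h)^\alpha$ and $v=t\alpha\eps^2Zh$, where $t\in(0,1]$ will be
fixed below. Thus $\|v\|_\infty\leq Ct\eps^{s+1}$ and $\|\nabla v\|_\infty\leq Ct\eps^s$.
We use the trial functions
\[
u_0=1,\qquad u_1=\phi_1+v,\qquad u_i=\phi_i\quad(2\leq i\leq N),
\]
and the matrices $A_{ij}=\int w\nabla u_i\cdot\nabla u_j$ and $B_{ij}=\int wu_iu_j$. For
a fixed smooth $u$, \eqref{eq:bumps} gives $\int(w-1)u=O(\eps^{2s})$. Also
$\int\nabla\phi_j\cdot\nabla v=\lambda\int\phi_jv=O(\eps^{s+1})$. It follows that
\[
B=I+O(\eps^{s+1}),\qquad A=\operatorname{diag}(0,\lambda,\dots,\lambda)+O(\eps^{s+1}).
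\]
By the min--max principle, the ordered eigenvalues of $B^{-1}A$ dominate
$\lambda_0(f_\tau),\dots,\lambda_N(f_\tau)$. Expanding $B^{-1}$ and using $A_{00}=0$, we
get
\[
N\mu(f_\tau)\leq\tr(B^{-1}A)=N\lambda+\sum_{i=1}^N(A_{ii}-\lambda B_{ii})+O(\eps^{2s+2}).
\]
Since $\int(Zv-\lambda\phi_1v)=0$, the sum equals
\[
\int w\Psi+2\int(w-1)(Zv-\lambda\phi_1v)+\int w(|\nabla v|^2-\lambda v^2).
\]
The first term is
$\alpha\int h\Psi+\frac{\alpha(\alpha-1)}2\int h^2\Psi+O(\eps^{3s})$, which is at most
$o(\eps^{2s})$ by \eqref{eq:bumps} and \eqref{eq:sign}. By an integration by parts and
\eqref{eq:bumps}, the second is
\[
2\alpha\int hZv+o(\eps^{2s})=-2t\alpha^2\eps^2\|Zh\|_2^2+o(\eps^{2s})
\leq-ct\eps^{2s}+o(\eps^{2s}).
\]
The third is at most $Ct^2\eps^{2s}$. All errors are uniform in $\tau$, and it remains
to fix $t$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:val-low}]
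Let $Q_0$ be the uniform law on $M^n$, and let $Q_1$ be the average of the laws
$f_\tau^{\otimes n}$ over $\tau\in\{\pm1\}^m$. With $\tau,\tau'$ independent and uniform,
\[
1+\chi^2(Q_1,Q_0)=\E\Bigl(1+\sum_i\tau_i\tau_i'\|b_i\|_2^2\Bigr)^n
\leq\prod_i\cosh(n\|b_i\|_2^2)\leq\exp(Cn^2\eps^{4s+d}).
\]
This is at most $2$ for $\eps=c_0n^{-\frac2{4s+d}}$ with $c_0$ small. Apply
\eqref{eq:lecam} to $F_0=|\widehat\mu-\lambda|$ and
$F_1=(\widehat\mu-\lambda+c\eps^{2s})_+$. We have $F_0+F_1\geq c\eps^{2s}$, and
$F_1\leq|\widehat\mu-\mu(f_\tau)|$ for every $\tau$ by Proposition \ref{prop:val-sep}.
So the maximal risk is at least $c\eps^{2s}/4$.

For the term $n^{-1/2}$, fix $\eps$ and $\tau$ with $\mu(f_\tau)\neq\mu(1)$. Cut the
segment $[1,f_\tau]$ as in the proof of Theorem \ref{thm:vec-low}, with
$|\mu(f)-\mu(g)|$ in place of $\theta(f,g)$.
\end{proof}

\appendix

\section{Standard facts}\label{app:facts}

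\subsection{Functional spaces}
Let $1<p<\infty$. The spaces $W^{t,p}$ are the usual Sobolev spaces for integer $t$.
They form a complex interpolation scale in $t$, the dual of $W^{t,p}$ is $W^{-t,p'}$,
and $W^{t,p}\subset C(M)$ if $tp>d$ \cite[Chapter 13]{Tay}. The local Weyl bound
\cite{Hor} reads
\begin{equation}\label{eq:weyl}
\sum_{\nu_j\leq1/\eps}e_j(x)^2\leq C\eps^{-d},\qquad x\in M.
\end{equation}
For $s>0$ and $t<s$, Littlewood--Paley theory on $M$ \cite{SS,GM} gives
\begin{equation}\label{eq:LP}
\|P_\eps u\|_{\cC^s}\leq C\|u\|_{\cC^s},\qquad
\|\Lambda^t(u-P_\eps u)\|_\infty\leq C\eps^{s-t}\|u\|_{\cC^s}.
\end{equation}

\subsection{Elliptic estimates}
For $f\in\cP_s(\Upsilon,\delta,L)$, the drift $\alpha\nabla\log f$ is bounded in
$C^{1/2}$. The interior $L^p$ and Schauder estimates \cite[Chapters 6 and 9]{GT} thus
hold uniformly in $f$ and in $|z|\leq L+1$: for $u\in W^{2,2}$ and $1<p<\infty$,
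\begin{align}
\|u\|_{W^{2,p}}&\leq C\bigl(\|(\Delta_f+z)u\|_p+\|u\|_1\bigr),\label{eq:elliptic}\\
\|u\|_{C^2}&\leq C\|u\|_2\qquad\text{if }(\Delta_f+z)u=0.\label{eq:schauder}
\end{align}

\subsection{Probabilistic inequalities}
Rosenthal's inequality \cite{Ros} states that the mean $\bar Y$ of $n$ independent
copies of a centered variable $Y$ satisfies, for $p\geq2$,
\[
\E|\bar Y|^p\leq C_p\bigl((\E Y^2/n)^{p/2}+n^{1-p}\E|Y|^p\bigr).
\]
The following three facts can be found in \cite[Chapter 2]{Tsy}. For $m\geq8$, there
are at least $2^{m/8}$ points of $\{\pm1\}^m$ that differ pairwise in at least $m/8$
coordinates (Varshamov--Gilbert). If $r$ laws have pairwise Kullback--Leibler
divergences at most $\kappa$, every test between them errs with probability at least
$1-(\kappa+\log2)/\log r$ under one of them (Fano). If $\chi^2(Q_1,Q_0)\leq1$, then
$\int\min(\dd Q_0,\dd Q_1)\geq1/2$, so that for $F_0,F_1\geq0$ (Le Cam)
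\begin{equation}\label{eq:lecam}
\E_{Q_0}F_0+\E_{Q_1}F_1\geq\tfrac12\inf(F_0+F_1).
\end{equation}

\section{Density estimation}\label{app:density}

\begin{lemma}\label{lem:pilot}
Let $s>0$ and $2\leq p<\infty$, and let $\cP$ be a nonempty set of densities with
$\|f\|_{\cC^s}\leq L$. Each of the following bounds is achieved, for all $f\in\cP$, by
an estimator $g$ taking countably many values, all in $\cP$:
\begin{enumerate}
\item[(i)] $\E_f\|g-f\|_{W^{-1,p}}\leq Cr_n$;
\item[(ii)] $(\E_f\|g-f\|_\infty^8)^{1/8}\leq C_\kappa n^{-\kappa}$ for every
$\kappa<\frac s{2s+d}$.
\end{enumerate}
The constants depend on $\cP$ only through $s$ and $L$.
\end{lemma}

\begin{proof}
Let $\eps=n^{-\frac1{2s+d}}$ and $\widehat f=P_\eps\PP$, where $\PP$ is the empirical
measure. Let $t<s$. The variable $\Lambda^t(\widehat f-P_\eps f)(x)$ is the centered
empirical mean of $k_x=\sum_j\nu_j^t\chi(\eps\nu_j)e_j(x)e_j$. Applying \eqref{eq:weyl}
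on dyadic blocks, and then the Cauchy--Schwarz inequality, we find
\[
\|k_x\|_2\leq C\sigma_t,\qquad\|k_x\|_\infty\leq C\eps^{-d/2}\sigma_t\leq C\sqrt n\,\sigma_t,
\qquad\text{where }\sigma_t^2=\sum_{1\leq2^l\leq1/\eps}2^{l(d+2t)}.
\]
Rosenthal's inequality, integrated in $x$, and \eqref{eq:LP} yield
\[
\bigl(\E_f\|\widehat f-f\|_{W^{t,p}}^p\bigr)^{1/p}\leq C(n^{-1/2}\sigma_t+\eps^{s-t}).
\]
For $t=-1$ the right-hand side is $O(r_n)$, so $\widehat f$ satisfies (i). For $t>0$ it
is $O(\eps^{s-t})$. Taking $t$ small and $p>\max(8,d/t)$ shows that $\widehat f$
satisfies (ii).

Finally, let $\|\cdot\|$ be either of the two norms in the statement, and fix a dense
sequence in $(\cP,\|\cdot\|)$. Let $g$ be its first term with
$\|g-\widehat f\|\leq\dist(\widehat f,\cP)+1/n$. Then
$\|g-f\|\leq2\|\widehat f-f\|+1/n$.
\end{proof}

\end{document}
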